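\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}

\title[Global Generation on $5$-folds: a Short Proof]{A Short Proof of Global Generation for Adjoint Line Bundles on Projective $5$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14F18, 14B05}

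\begin{document}

\begin{abstract}
Ye and Zhu proved that $\cO_X(K_X+L)$ is globally generated when $L$ is an ample line bundle on a smooth projective $5$-fold with $L^5>7^5$ and with degree at least $7^d$ on every $d$-dimensional subvariety. We give a short proof, by one minimization on the cone over $X$. It works in any dimension $n$, with $7$ replaced by any number greater than $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed of characteristic zero. Varieties are irreducible and points are closed.

How positive must a line bundle be for its adjoint to have no base points? The expected answer was formulated in \cite{Fujita}.

\begin{conj}[Fujita]\label{conj}
If $H$ is ample on a smooth projective $n$-fold $X$, then $\cO_X(K_X+mH)$ is globally generated for all $m\geq n+1$.
\end{conj}

Dimensions $2$, $3$ and $4$ are due to Reider \cite{Reider}, Ein and Lazarsfeld \cite{EL}, and Kawamata \cite{Kawamata}. Angehrn and Siu \cite{AS} found a quadratic bound in all dimensions, and Han \cite{Han} a linear one. Our subject is the following numerical criterion.

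\begin{theorem}[Ye--Zhu \cite{YZ}]\label{thm:YZ}
Let $L$ be an ample line bundle on a smooth projective $5$-fold $X$, and let $x\in X$. If $L^5>7^5$, and $L^d\cdot Z\geq 7^d$ for all subvarieties $Z\ni x$ of dimension $1\leq d\leq 4$, then $\cO_X(K_X+L)$ is globally generated at $x$.
\end{theorem}

The original proof cuts down a minimal log canonical center step by step. It uses tie-breaking, the deficit function, Helmke's induction criterion and multiplicity bound \cite{Helmke}, subadjunction, a volume estimate for divisorial centers, and a case analysis. With more work, Ye and Zhu later replaced $7$ by $6$ \cite{YZ2}. Ghidelli and Lacini turned Helmke's induction into an optimization problem, and Theorem \ref{thm:YZ} also follows from \cite[Theorem 5.1 and Table 1]{GL}. That route still rests on minimal centers, the cutting procedure, the multiplicity bound and tie-breaking.

A different method appears in OpenAI's recent preprint \cite{OpenAI}, which presents a proof of Conjecture \ref{conj}. There an exponential average of vanishing orders is minimized over real monomial valuations and bases of $H^0(X,mH)$. After estimates uniform in $m$, the minimizers are shown to be centered at $x$ for suitable large $m$. A separate construction, with supporting functionals of polytopes and a perturbation, then isolates a divisor over $x$ from which a section can be lifted.

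In this paper we show that $\cO_X(K_X+L)$ is globally generated at a point $x$ of an $n$-fold whenever, for some $\sigma>n+1$, all subvarieties $Z\ni x$ of dimension $d\geq1$ satisfy $L^d\cdot Z\geq\sigma^d$ (Theorem \ref{thm:main}). Theorem \ref{thm:YZ} follows by taking $n=5$ and $\sigma=7$. The proof uses no minimal centers, multiplicity bounds, tie-breaking, induction or case analysis. Besides resolution of singularities, its inputs are Kawamata--Viehweg vanishing, semicontinuity of log canonical thresholds and the Brunn--Minkowski inequality.

The closest earlier work is \cite{OpenAI}. We use none of its results, but we take three ideas from it: minimizing over valuations and flags, encoding lower bounds for orders in a single ideal, and excluding a positive-dimensional center by a tangential variation together with a uniform Brunn--Minkowski count. Passing to a general point of the center goes back to \cite{AS}. What is new here is to work on the total space of $L^{-1}$ and to minimize a different function, modeled on Li's normalized volume \cite{Li} and the normalized colengths of \cite{BL}. This has three effects.
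\begin{enumerate}
\item All degrees are treated together. No sequence of minimizers has to be controlled, and the only a priori bound is the one-line estimate \eqref{eq:small}.
\item The function is piecewise log-concave, so it has a divisorial minimizer.
\item The ideal of that minimizer already has $x$ as an isolated non-klt point, and vanishing applies to it as it stands. The isolation construction disappears.
\end{enumerate}

Section \ref{Sec-min} introduces the function and its minimizers. Section \ref{Sec-exp} determines their centers, and Section \ref{Sec-proof} deduces the theorem.

\section{The Weighted Colength and Minimizing Valuations}\label{Sec-min}

From now on $X$ is a smooth projective variety of dimension $n\geq1$, $L$ is ample and $x\in X$. We may work over $\mb C$. Indeed, $(X,L,x)$ is defined over a countable algebraically closed field. Extending such a field affects neither global generation at $x$ nor the set of degrees of $d$-dimensional subvarieties through $x$, as one sees by specializing them.

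Put $R_m=H^0(X,mL)$ and $R=\bigoplus_{m\geq0}R_m$. Let $Y$ be the total space of $L^{-1}$, and identify $X$ with the zero section. Then $R=H^0(Y,\cO_Y)$, and $Y\to\Spec R$ is projective and birational. Locally an element of $R_m$ is $t^mg$, where $t$ is the fiber coordinate and $g$ is a function on $X$. By adjunction, $K_Y|_X=K_X+L$.

A \emph{valuation} will mean $w=a\ord_E$, where $a\in\mb Q_{>0}$ and $E$ is a prime divisor on a smooth variety $Y'$ with a projective birational morphism $\pi:Y'\to Y$. Its \emph{center} is $\pi(E)$ and its \emph{log discrepancy} is $A(w)=a(1+\ord_EK_{Y'/Y})$. The value of $w$ on an ideal or a space of functions is its least value on an element.

We recall two standard facts (see \cite[Sections 3 and 5]{JM}). Let $\sum D_l$ be a simple normal crossing divisor on $Y'$ containing the support of $K_{Y'/Y}$. First, every valuation satisfies
\begin{equation}\label{eq:snc}
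A(w)\geq\sum_l w(D_l)\,A(\ord_{D_l}).
\end{equation}
In particular $A(w)\geq w(X)$. Second, positive rational weights on some of the $D_l$, together with a component $W$ of their intersection, define a \emph{monomial valuation}. It is a valuation in the above sense, its center is $\pi(W)$, and it gives equality in \eqref{eq:snc}. For this second fact, the condition on $\sum D_l$ is needed only near a point of $W$.

For a nonzero ideal $\fa\subseteq\cO_Y$, the threshold $\lct_y(\fa)$ is the infimum of $A(w)/w(\fa)$ over valuations whose center contains $y$. For $c\in\mb Q_{>0}$, let $Z(\fa^c)$ be the zero scheme of the multiplier ideal $\cJ(\fa^c)$. Its support is the union of the centers of the valuations with $A(w)\leq c\,w(\fa)$, and finitely many of these centers cover it. Sections will come from the following form of Nadel's argument.

\begin{lemma}\label{lem:vanishing}
Suppose that $\fa$ is generated by elements of $R$ and that $x$ is an isolated point of $Z(\fa^c)$. Then $\cO_X(K_X+L)$ is globally generated at $x$.
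\end{lemma}

\begin{proof}
Take a log resolution $\pi:Y'\to Y$ with $\fa\cO_{Y'}=\cO_{Y'}(-G)$. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} says that $K_{Y'}+\lceil D\rceil$ has no higher direct images under a proper morphism for which the $\mb Q$-divisor $D$, with simple normal crossing support, is nef and big. It applies to $D=-cG$ and $Y'\to\Spec R$, because $-G$ is globally generated and the morphism is birational. Hence
\[
H^1\big(Y,\cO_Y(K_Y)\otimes\cJ(\fa^c)\big)\subseteq H^1\big(Y',\cO_{Y'}(K_{Y'}-\lfloor cG\rfloor)\big)=0 .
\]
So every section of $K_Y$ on $Z(\fa^c)$ extends to $Y$. As $x$ is isolated, some such section is nonzero at $x$. Restrict its extension to $X$.
\end{proof}

Fix a real number $\kappa>0$ and an integer $M$ such that $V=R_1\oplus\dots\oplus R_M$ is nonzero. Let $N=\dim V$, and let $\Fl$ be the projective variety of complete flags $F=(F_1\subset\dots\subset F_N=V)$.

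\begin{Def}
A valuation $w$ is \emph{admissible} if $w(X)\geq 1/M$. Its center then lies in $X$. For such $w$ and $F\in\Fl$, define the \emph{weighted colength} $\Psi$ and its normalization $f$ by
\[
\Psi(w,F)=1+\sum_{j=1}^N\max\{0,\,1-w(F_j)\},\qquad f(w,F)=A(w)^\kappa\,\Psi(w,F).
\]
For $y\in X$, let $\mu(y)$ be the infimum of $f(w,F)$ over all flags $F$ and all admissible $w$ whose center contains $y$. A pair attaining it is a \emph{minimizer at $y$}.
\end{Def}

Given $\lambda\in\mb Q_{>0}^N$, choose an integer $q>0$ such that all $q/\lambda_j$ are integers and $qML$ is globally generated. Let $\fa_{\lambda,F}\subset\cO_Y$ be the ideal generated by $R_{qM}$ and the powers $F_j^{q/\lambda_j}$. Since $R_{qM}$ generates $\cO_Y(-qMX)$,
\begin{equation}\label{eq:ideal}
w(\fa_{\lambda,F})\geq q\iff w\text{ is admissible and }w(F_j)\geq\lambda_j\text{ for all }j.
\end{equation}

\begin{prop}\label{prop:min}
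The function $\mu$ is lower semicontinuous in the Zariski topology, and there is a minimizer at every $y\in X$.
\end{prop}

\begin{proof}
Let $\mu(y,F)$ be the same infimum with $F$ fixed. For integers $r\geq M$ put
\[
\mu_r(y,F)=\min_{\lambda\in\{\frac1r,\frac2r,\dots,1\}^N}\big(q\lct_y(\fa_{\lambda,F})\big)^\kappa\Big(1+\sum_j(1-\lambda_j)\Big).
\]
Here $q\lct_y(\fa_{\lambda,F})$ is the infimum of $A(w)$ over the valuations as in \eqref{eq:ideal} whose center contains $y$. Therefore
\[
\mu(y,F)\leq\mu_r(y,F)\leq(1+N/r)\,\mu(y,F).
\]
For the second inequality, round each $\min\{1,w(F_j)\}\geq 1/M$ down to a multiple of $1/r$, and use $\Psi\geq1$.

In an algebraic family of nonzero ideals on a smooth variety, the log canonical threshold is Zariski lower semicontinuous jointly in the point and the parameter (\cite{DK}, \cite[Theorem 4.9]{Mustata}). So $\mu_r$ is lower semicontinuous on $X\times\Fl$, and hence so is $\mu(y,F)=\sup_r\mu_r(y,F)/(1+N/r)$. As $\Fl$ is Noetherian, $\mu(y)=\mu(y,F)$ for some $F$. As $\Fl$ is projective, each set $\{y:\mu(y)\leq c\}$ is closed, being the projection of a closed set.

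Now fix $y$ and such an $F$. Take a log resolution $\pi:Y'\to Y$ of $X$ and the ideals $F_j\cO_Y$, with simple normal crossing divisor $\sum D_l$. The values $w(X)$ and $w(F_j)$ are integral linear forms in the numbers $w(D_l)$. By \eqref{eq:snc}, we need only consider monomial valuations along strata whose image contains $y$. Since $f\geq A^\kappa$, we may also bound $A$ by a large integer. The admissible weights are then the rational points of finitely many rational polytopes. Subdivide these along the hyperplanes $w(F_j)=1$. On each piece $A$ and $\Psi$ are positive affine functions, so $\log f=\kappa\log A+\log\Psi$ is concave. Its minimum is thus attained at a vertex, which is a rational point.
\end{proof}

\section{Initial exponents of linear series and applications}\label{Sec-exp}

In this section we assume that, for some $\sigma>\kappa$,
\begin{equation}\label{eq:hyp}
L^d\cdot Z\geq\sigma^d\quad\text{for every subvariety $Z\subseteq X$ through $x$ of dimension $d\geq1$.}
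\end{equation}
Fix $\rho$ with $\kappa<\rho<\sigma$. We will see that moving a valuation to a general point of its center raises $\kappa\log A$ at a rate of about $\kappa/A$, but lowers $\log\Psi$ at a rate of at least about $\rho/A$.

Order $\mb N^d$ first by $|\alpha|=\alpha_1+\dots+\alpha_d$ and then lexicographically. The \emph{initial exponent} of a nonzero power series is the least exponent occurring in it. As in the theory of Okounkov bodies \cite{LM}, we use two properties. Initial exponents add under multiplication. By Gaussian elimination, a space of series of dimension $r$ has exactly $r$ initial exponents.

\begin{lemma}\label{lem:uniform}
There is an integer $k>0$ with the following property. Let $Z\ni x$ be a subvariety of $X$ of dimension $d\geq1$, and choose local coordinates at any smooth point of $Z$. Then the initial exponents of the nonzero sections $s|_Z$, $s\in H^0(X,kL)$, include a set $B+\{0,1\}^d$ with $B\subset\mb N^d$ and $\#B\geq(\rho k)^d/d!$.
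\end{lemma}

\begin{proof}
We use a classical bound for Hilbert functions (compare \cite{Sombra}). Let $hL$ be very ample and put $\delta=\lceil(\sigma h)^d\rceil$. General sections $\xi_0,\dots,\xi_d$ of $hL$ define a finite map $Z\to\mb P^d$, of degree at least $\delta$ by \eqref{eq:hyp}. For a further general section $\xi$, the ratio $\xi/\xi_0$ is a primitive element of the extension of function fields. So for $m\geq\delta$, the monomials of degree $m$ in $\xi_0,\dots,\xi_d,\xi$ having degree less than $\delta$ in $\xi$ are linearly independent on $Z$. The set $B$ of initial exponents coming from $H^0(X,mhL)$ therefore satisfies
\[
d!\,\#B\geq\delta(m-\delta)^d\geq\big(\sigma h(m-\delta)\big)^d .
\]
As $\delta$ depends only on $d\leq n$, we can choose $m$, independently of $Z$, so that $\sigma(m-\delta)\geq\rho(m+n)$. Sections of $hL$ realize all $1$-jets on $Z$, so their initial exponents include $0$ and the unit vectors. Those of $nhL$ then include $\{0,1\}^d$. Take $k=(m+n)h$.
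\end{proof}

\begin{lemma}\label{lem:BM}
Let $\theta>0$, and let $B,P_0,\dots,P_l\subset\mb N^d$ be finite sets with $\#B\geq\theta^d/d!$ and $P_j+B+\{0,1\}^d\subseteq P_{j+1}$ for $j<l$. Then
\[
\sum_{\alpha\in P_l}\Big(\frac{|\alpha|}d+\frac12\Big)\geq\theta\sum_{j<l}\#P_j .
\]
\end{lemma}

\begin{proof}
The set $\widehat P=P+[0,1]^d$ has volume $\#P$, and $\widehat P_j+\widehat B\subseteq\widehat P_{j+1}$. Put $r_j=(d!\,\#P_j)^{1/d}$. The Brunn--Minkowski inequality \cite{Gardner} states that $\operatorname{vol}^{1/d}$ is superadditive on nonempty compact subsets of $\mb R^d$. It gives $r_{j+1}\geq r_j+\theta$ unless $P_j$ is empty. In either case,
\[
r_{j+1}^{d+1}-r_j^{d+1}\geq(d+1)\,\theta\, r_j^d=(d+1)!\,\theta\,\#P_j .
\]
Among subsets of $\mb R_{\geq0}^d$ of volume $\#P_l$, the simplex $\{|z|\leq r_l\}$ has the least integral of $|z|=z_1+\dots+z_d$. Hence
\[
\sum_{\alpha\in P_l}\Big(\frac{|\alpha|}d+\frac12\Big)=\frac1d\int_{\widehat P_l}|z|\geq\frac{r_l^{d+1}}{(d+1)!}\geq\theta\sum_{j<l}\#P_j.\qedhere
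\]
\end{proof}

The following two constants do not depend on $M$:
\[
C=\lceil\rho k\rceil+1,\qquad \eta=\frac{\rho-\kappa}{(\kappa+1)C}.
\]

\begin{prop}\label{prop:center}
If $\mu(x)<\eta^\kappa$, then the center of every minimizer $(w,F)$ at $x$ is $\{x\}$.
\end{prop}

\begin{proof}
Write $w=a\ord_E$, with $E$ on $\pi:Y'\to Y$. Put $A=A(w)$ and $b=\ord_E(X)\geq1$. Since $\Psi\geq1$, we have $ab=w(X)\leq A<\eta$. Suppose that $Z=\pi(E)$ has dimension $d\geq1$. We will show that $\mu(y)<\mu(x)$ for general $y\in Z$.

\smallskip
\noindent\emph{Step 1. Coordinates.}
A general $y\in Z$ is a smooth point of $Z$. It is the image of a point $p\in E$ at which $E\to Z$ is smooth and which lies on no component of $\pi^*X$ or $K_{Y'/Y}$ other than $E$. Choose coordinates $e,z_1,\dots,z_d,u_1,\dots,u_{n-d}$ on $Y'$ at $p$ such that $E=\{e=0\}$ and the $z_l|_E$ are pulled back from coordinates on $Z$ at $y$. Order the monomials $e^iz^\alpha u^\beta$ first by $i$, then by $\alpha$ as above, then lexicographically by $\beta$. For $0\neq s\in R$, let $\nu(s)=(i,\alpha,\beta)$ be the initial exponent of $\pi^*s$, so that $w(s)=ai$. Put
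\[
\Gamma=\{\nu(s): 0\neq s\in R,\ w(s)<1\},\qquad\Psi_0=\sum_{(i,\alpha,\beta)\in\Gamma}(1-ai).
\]

Choose a basis of $V$ with $\nu(s_1)>\dots>\nu(s_N)$. Since $w>1$ on $\bigoplus_{m>M}R_m$, the set $\Gamma$ is finite: it consists of $\nu(1)=0$ and the $\nu(s_j)$ with $w(s_j)<1$. The space $F_j$ contains a nonzero combination of $s_j,\dots,s_N$, so $w(F_j)\leq w(s_j)$. It follows that $\Psi_0\leq\Psi(w,F)$.

\smallskip
\noindent\emph{Step 2. Counting.}
Let $s=t^kg\in R_k$ with $g|_Z\neq0$. At $p$, the function $\pi^*t$ is a unit times $e^b$, and $\pi^*g$ modulo $e$ is the Taylor series of $g|_Z$ in $z$. Hence $\nu(s)=(kb,\alpha,0)$, where $\alpha$ is the initial exponent of $g|_Z$. By Lemma \ref{lem:uniform}, the slices $P(i,\beta)=\{\alpha:(i,\alpha,\beta)\in\Gamma\}$, which are empty for $i<0$, satisfy
\[
P(i-kb,\beta)+B+\{0,1\}^d\subseteq P(i,\beta)\qquad\text{whenever }ai<1 .
\]
For $ai<1$, Lemma \ref{lem:BM} now gives
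\[
\sum_{\alpha\in P(i,\beta)}\Big(\frac{|\alpha|}d+\frac12\Big)\geq\rho k\sum_{j\geq1}\#P(i-jkb,\beta).
\]
Sum this over all $(i,\beta)$ with $ai<1$. An element $(i',\alpha,\beta)\in\Gamma$ is counted on the right once for each $j\geq1$ with $a(i'+jkb)<1$, so at least $\frac{1-ai'}{kab}-1$ times. Since $C\geq\rho k+\frac12$, we obtain
\begin{equation}\label{eq:moment}
\sum_{\Gamma}\Big(\frac{|\alpha|}d+C\Big)\geq\frac{\rho}{ab}\Psi_0\geq\frac\rho A\Psi_0 .
\end{equation}

\smallskip
\noindent\emph{Step 3. Variation.}
For rational $\varepsilon>0$, let $w_\varepsilon$ be the monomial valuation with weight $(1+C\varepsilon)a$ on $e$, weight $\varepsilon/d$ on each $z_l$, and weight $0$ on each $u_l$. It is admissible, its center is $\{y\}$, and $A(w_\varepsilon)=(1+C\varepsilon)A+\varepsilon$. If $\varepsilon$ is small, our choice of monomial order gives
\[
w_\varepsilon(s_j)=(1+C\varepsilon)ai+\varepsilon|\alpha|/d,\qquad\text{where }\nu(s_j)=(i,\alpha,\beta).
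\]
For small $\varepsilon$ these values are nonincreasing in $j$, and they are less than $1$ exactly when $ai<1$. So the flag $F'_j=\langle s_1,\dots,s_j\rangle$ has $w_\varepsilon(F_j')=w_\varepsilon(s_j)$, and by \eqref{eq:moment},
\[
\Psi(w_\varepsilon,F')=(1+C\varepsilon)\Psi_0-\varepsilon\sum_\Gamma\Big(\frac{|\alpha|}d+C\Big)\leq\Big(1+C\varepsilon-\frac{\rho\varepsilon}A\Big)\Psi_0 .
\]
Consequently
\[
\frac{f(w_\varepsilon,F')}{f(w,F)}\leq\Big(1+C\varepsilon+\frac\varepsilon A\Big)^\kappa\Big(1+C\varepsilon-\frac{\rho\varepsilon}A\Big).
\]
At $\varepsilon=0$ the right side equals $1$ and has derivative $(\kappa+1)C-(\rho-\kappa)/A$. This is negative because $A<\eta$. Thus $\mu(y)<\mu(x)$.

\smallskip
A dense open subset of $Z$ is therefore covered by the sets $\{\mu\leq\mu(x)-1/r\}$, $r=1,2,\dots$, which are closed by Proposition \ref{prop:min}. A complex variety is not a countable union of proper closed subsets, so one of these sets contains $Z$. This is absurd, since $x\in Z$.
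\end{proof}

\section{Global Generation at a Point}\label{Sec-proof}

It remains to choose $\kappa$ and $M$. The number $n+1$ enters only here, as the order of growth of $\dim V$.

\begin{theorem}\label{thm:main}
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$, let $x\in X$, and let $\sigma>n+1$ be a real number. If $L^d\cdot Z\geq\sigma^d$ for all subvarieties $Z\ni x$ of dimension $1\leq d\leq n$, then $\cO_X(K_X+L)$ is globally generated at $x$. In particular, Theorem \ref{thm:YZ} holds.
\end{theorem}

\begin{proof}
Choose $n+1<\kappa<\rho<\sigma$, and let $\eta$ be as in Section \ref{Sec-exp}. The valuation $\frac1M\ord_X$ is admissible with log discrepancy $1/M$, and $N=O(M^{n+1})$. So we can fix $M$ large enough that
\begin{equation}\label{eq:small}
\mu(x)\leq M^{-\kappa}(1+N)<\eta^\kappa .
\end{equation}
By Proposition \ref{prop:min}, there is a minimizer $(w,F)$ at $x$. Put $\lambda_j=w(F_j)\in\mb Q_{>0}$, take $q$ and $\fa=\fa_{\lambda,F}$ as in \eqref{eq:ideal}, and let $c=A(w)/q$. Then $A(w)\leq c\,w(\fa)$, so $x\in Z(\fa^c)$.

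Let $v$ be any valuation with $A(v)\leq c\,v(\fa)$ whose center contains $x$. Rescale it so that $v(\fa)=q$. Then $A(v)\leq A(w)$. By \eqref{eq:ideal}, $v$ is admissible and $\Psi(v,F)\leq\Psi(w,F)$. Hence $(v,F)$ is also a minimizer at $x$, and its center is $\{x\}$ by Proposition \ref{prop:center}. Thus $x$ is an isolated point of $Z(\fa^c)$, and Lemma \ref{lem:vanishing} finishes the proof.
\end{proof}

\begin{rmk}
On $5$-folds the proof allows any $\sigma>6$ in place of $7$. It needs room for $\kappa$ between $n+1$ and $\sigma$, so it does not reach the borderline value $n+1$ treated in \cite{Kawamata}, \cite{YZ2} and \cite{OpenAI}.
\end{rmk}

\end{document}
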